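# Doubly Charged Higgs Production with an Intact Proton at Future $ep$ and $\gamma p$ Colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The type-II seesaw model predicts a doubly charged Higgs boson. With $300~{\rm fb}^{-1}$, ILC⊗FCC has been projected to observe its dilepton decays up to 1.63 TeV at $5\sigma$ and 1.82 TeV at $2\sigma$. We extend this reach using events with an intact proton and one narrow same-sign lepton pair. A polarized electron beam can annihilate resonantly with an electron inside the proton. For the inverted neutrino mass ordering, with a vanishing $e\mu$ mass entry and Yukawa couplings close to the $\mu\to e\gamma$ limit, this gives discovery up to 3.4 TeV and exclusion up to 4.0 TeV. For small Yukawa couplings, pair production in the $\gamma p$ mode gives 1.73 TeV and 1.87 TeV. We use Poisson statistics, and show that photon fusion in the $ep$ mode yields less than one four-muon event at the earlier $2\sigma$ point. The calculation is analytic and at parton level. We compute the background from same-sign lepton scattering and state how much additional background each result tolerates.

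## I. Introduction

Neutrino oscillations require masses that the standard model does not provide. The type-II seesaw mechanism [1] generates them with a single scalar triplet. The most distinctive member of the triplet is the doubly charged boson $H^{\pm\pm}$, which can decay into two leptons of equal charge. In this paper we ask how heavy it can be and still be found at an electron–proton collider.

Yang and Yang [2] studied pair production by vector boson fusion at FCC-ep and ILC⊗FCC, and obtained the reach in the first row of Table I. Single production was proposed in Ref. [3] and searched for at HERA [4]. Yue et al. [5] computed it with elastic photons at the LHeC for masses of 300–600 GeV, and found that the inverted ordering gives the larger rate. They did not calculate backgrounds, and noted that $\mu\to3e$ would reduce their rates at least tenfold. Dev et al. [6] required a hard jet and reached 2 TeV at $3\sigma$ at FCC-ep, in a model with an additional type-I contribution. This is the highest $ep$ projection that we know of. Buonocore et al. [7] determined the lepton density of the proton and applied it to resonant $H^{\pm\pm}$ production at the LHC. Photon fusion has been studied in $pp$ collisions [8,9] and at photon colliders [10].

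Both production mechanisms used here are therefore known. Our contribution is to bound their rates from below, using only the elastic form factors, and to compare them with the lepton-scattering background. For single production we also satisfy the $\mu\to e\gamma$ and $\mu\to3e$ limits together. Table I lists the results.

**Table I.** Dilepton mass reach at ILC⊗FCC with $300~{\rm fb}^{-1}$. Points N and I are defined in Section III.

| Channel | Parameters | $5\sigma$ | Exclusion |
|---|---|---|---|
| Pairs, $ep$ mode [2] | Point N | 1.63 TeV | 1.82 TeV ($2\sigma$) |
| Pairs, $\gamma p$ mode | Point N | 1.73 TeV | 1.87 TeV (95% C.L.) |
| Resonance, $ep$ mode, 80% polarization | Point I | **3.4 TeV** | **4.0 TeV** (95% C.L.) |
| Resonance, $ep$ mode, unpolarized | Point I | — | 3.1 TeV (95% C.L.) |

Section II fixes the notation and Section III discusses the constraints. Production and decay rates are derived in Section IV and the discovery potential in Section V. Section VI summarizes the results and their limitations.

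## II. The model

We use the minimal model of Ref. [2]. The triplet $\Delta$ has a vacuum expectation value $v_\Delta/\sqrt2$. Its members are degenerate with mass $M$, so cascade decays are closed. We write $\hat M=M/{\rm TeV}$. The Yukawa interaction

$$
\mathcal L_Y=-Y_{\alpha\beta}\,\overline{(\ell_{L\alpha})^c}\,i\sigma^2\Delta\,\ell_{L\beta}+{\rm h.c.}\tag{1}
$$

gives the neutrino mass matrix $M_\nu$, whose entries we call $m_{\alpha\beta}$. With $V$ the lepton mixing matrix,

$$
M_\nu=\sqrt2\,v_\Delta Y=V^*\,{\rm diag}(m_i)\,V^\dagger,\qquad
\mathcal N\equiv M_\nu^\dagger M_\nu=V\,{\rm diag}(m_i^2)\,V^\dagger .\tag{2}
$$

The Majorana phases cancel in $\mathcal N$.

## III. Constraints on the model parameters

### A. Constraints from neutrino oscillation experiments

**Point N** is the benchmark of Ref. [2]: normal ordering, $m_1=0$ and vanishing Majorana phases. We take $10~{\rm eV}\lesssim v_\Delta\lesssim5~{\rm keV}$.

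**Point I** has inverted ordering, $m_3=0$ and $m_{e\mu}=0$. We use the best-fit values [11]

$$
\begin{gathered}
s_{12}^2=0.308,\qquad s_{23}^2=0.550,\qquad s_{13}^2=0.02231,\\
m_2^2=2.484\times10^{-3}~{\rm eV}^2,\qquad m_2^2-m_1^2=7.49\times10^{-5}~{\rm eV}^2 .
\end{gathered}\tag{3}
$$

The entry $m_{e\mu}$ is a sum of two terms. A Majorana phase can make them cancel exactly when their moduli agree:

$$
m_1^2c_{12}^2\,(0.1471+0.0686\cos\delta)=m_2^2s_{12}^2\,(0.3152-0.0686\cos\delta).\tag{4}
$$

The brackets are $|V_{\mu1}|^2$ and $|V_{\mu2}|^2$. Equation (4) is solved by $\delta=268.6^\circ$, close to the best fit of $274^\circ$ for this ordering.

Since $m_3=0$, the matrix $M_\nu$ annihilates the third column of $V$. Its first two rows then give

$$
|m_{e\tau}|=\frac{\tan\theta_{13}}{c_{23}}\,|m_{ee}|,\qquad |m_{\mu\tau}|=\tan\theta_{23}\,|m_{\mu\mu}| .\tag{5}
$$

In units of $10^{-3}~{\rm eV}^2$, Eq. (2) gives $\mathcal N_{ee}=2.378$, $\mathcal N_{\mu\mu}=1.137$ and ${\rm Tr}\,\mathcal N=4.893$. Using $\mathcal N_{\alpha\alpha}=\sum_\beta|m_{\alpha\beta}|^2$, we find in the same units

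$$
|m_{ee}|^2=2.263,\qquad |m_{\mu\mu}|^2=0.512,\qquad |\mathcal N_{e\mu}|=|m_{e\tau}m_{\mu\tau}|=0.268 .\tag{6}
$$

The value $|m_{ee}|=48$ meV lies within the range of upper limits, 28–122 meV, from neutrinoless double beta decay [12]. The mass sum is 0.099 eV. This satisfies the Planck bound of 0.12 eV used in Ref. [2]. It exceeds the DESI bound of 0.064 eV in $\Lambda$CDM, which relaxes to 0.16 eV for evolving dark energy [13].

### B. Constraints from lepton flavor violating processes

The relevant branching ratios [14] and limits [15] are

$$
\begin{aligned}
{\rm BR}(\mu\to e\gamma)&=\frac{27\alpha\,|(Y^\dagger Y)_{e\mu}|^2}{64\pi G_F^2M^4}<1.5\times10^{-13},\\
{\rm BR}(\mu\to3e)&=\frac{|Y_{ee}Y_{e\mu}|^2}{4G_F^2M^4}<10^{-12}.
\end{aligned}\tag{7}
$$

The first limit gives $|(Y^\dagger Y)_{e\mu}|<1.44\times10^{-4}\hat M^2$. Since $Y^\dagger Y\propto\mathcal N$, every choice of Majorana phases obeys

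$$
\frac{|Y_{ee}|^2}{\hat M^2}\le\frac{(Y^\dagger Y)_{ee}}{\hat M^2}<1.44\times10^{-4}\,\frac{\mathcal N_{ee}}{|\mathcal N_{e\mu}|}.\tag{8}
$$

For a mass sum below 0.12 eV, the last ratio is about 0.3–4 for the normal ordering and 8–11 for the inverted ordering.

The second limit is usually stronger, but it is evaded when $m_{e\mu}=0$ [14]. We therefore complete Point I by choosing

$$
v_\Delta\hat M=0.97~{\rm eV},\qquad\text{so that}\qquad |Y_{ee}|^2=1.20\times10^{-3}\hat M^2 .\tag{9}
$$

This gives ${\rm BR}(\mu\to e\gamma)=1.46\times10^{-13}$ and is within 25% of the largest coupling squared allowed by Eq. (8). At this $v_\Delta$, the $\mu\to3e$ limit requires $|m_{e\mu}|<0.9$ meV, which fixes the Majorana phase to about $\pm3^\circ$.

The remaining flavor constraints are satisfied. No product of two Yukawa entries exceeds $1.21\times10^{-3}\hat M^2$. Three-body $\tau$ branching ratios are then below $10^{-9}$, and the Bhabha and muonium bounds of $0.12\hat M^2$ [6] are far away.

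The leading logarithm in $\mu$–$e$ conversion [16] gives a vector coupling to protons

$$
C=\frac{\alpha}{3\pi}\,\frac{|(Y^\dagger Y)_{e\mu}|}{M^2}\ln\frac{M^2}{m_\tau^2}\simeq1.7\times10^{-6}~{\rm TeV}^{-2}.
$$

In gold the overlap integral is $V_p=0.097$ and the capture rate is $\Gamma_{\rm cap}=1.3\times10^7~{\rm s}^{-1}$. The conversion ratio is $4C^2V_p^2m_\mu^5/\Gamma_{\rm cap}\simeq2\times10^{-13}$, below the limit of $7\times10^{-13}$ [16].

### C. Constraints from precision measurements and the LHC

Both points have a negligible effect on the $\rho$ parameter. The LHC dilepton limits are about 1 TeV [17,18], below all the masses considered here.

## IV. Production and decay of the doubly charged Higgs

ILC⊗FCC has $E_e=0.5$ TeV and $E_p=50$ TeV, so $s=100~{\rm TeV}^2$. We set $\alpha=1/137$ unless stated otherwise.

### A. Photons and electrons in an intact proton

An intact proton emits photons of momentum fraction $\xi$ with density $\alpha\varphi(\xi)/(\pi\xi)$, where [19]

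$$
\varphi(\xi)=\int_{Q_{\min}^2}^\infty\frac{dQ^2}{Q^2}\left[(1-\xi)\Big(1-\frac{Q_{\min}^2}{Q^2}\Big)F_E+\frac{\xi^2}{2}F_M\right].\tag{10}
$$

Here $Q_{\min}^2=m_p^2\rho$ and $\rho=\xi^2/(1-\xi)$. We use dipole form factors,

$$
F_E=\frac{r+\mu_p^2q}{(r+q)(1+q)^4},\qquad F_M=\frac{\mu_p^2}{(1+q)^4},
$$

with $q=Q^2/Q_0^2$, $Q_0^2=0.71~{\rm GeV}^2$, $r=4m_p^2/Q_0^2=4.960$ and $\mu_p^2=7.80$. Integration by partial fractions gives

$$
\varphi=(1-\xi)\left[(1+a\rho)\,\Lambda\Big(\frac1w\Big)-\frac1{w^3}+\frac{\mu_p^2-1}{b^4}\Big(1+\frac\rho4\Big)\Lambda\Big(\frac bw\Big)\right],\tag{11}
$$

where $w=1+r\rho/4$, $a=r+(1+\mu_p^2)/4$, $b=1-r$ and $\Lambda(u)=-\ln(1-u)-u-u^2/2-u^3/3$.

We also need the mean virtuality $\bar Q^2$ of this flux. Replacing $1-Q_{\min}^2/Q^2$ by 1 and using $(r+\mu_p^2q)/(r+q)\le1+(\mu_p^2-1)q/r$, we obtain

$$
\bar Q^2\le\frac{Q_0^2}{\varphi}\left[\frac{1-\xi+\mu_p^2\xi^2/2}{3w^3}+(1-\xi)\frac{\mu_p^2-1}{r}\Big(\frac1{2w^2}-\frac1{3w^3}\Big)\right].\tag{12}
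$$

**Table II.** Values of Eqs. (11) and (12).

| $\xi$ | 0.1 | 0.2 | 0.25 | 0.3 | 0.4 | 0.5 | 0.6 | 0.8 |
|---|---|---|---|---|---|---|---|---|
| $\varphi/(1-\xi)^5$ | 3.27 | 2.72 | 2.68 | 2.73 | 2.95 | 3.22 | 3.44 | 4.16 |
| Bound on $\bar Q^2/{\rm GeV}^2$ | 0.19 | 0.36 | 0.47 | 0.59 | 0.90 | 1.4 | 2.2 | 6.5 |

The first row has its minimum near $\xi=0.25$ and diverges at both endpoints. Numerically, therefore,

$$
\varphi\ge2.65\,(1-\xi)^5,\qquad \varphi\left[1-\frac{\ln(\bar Q^2/{\rm GeV}^2)}{L}\right]\ge2.65\,(1-\xi)^5\quad(L\ge10).\tag{13}
$$

The second inequality fails only extremely close to $\xi=1$, where the flux is negligible.

A transverse photon splits into an electron of momentum fraction $z$ and transverse momentum $k$ with probability [20]

$$
d\mathcal P=\frac{\alpha}{2\pi}\,P(z)\,\frac{k^2\,dk^2\,dz}{(k^2+\epsilon^2)^2},\qquad P(z)=z^2+(1-z)^2,\qquad \epsilon^2=z(1-z)Q^2 .\tag{14}
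$$

We neglect the electron mass and omit longitudinal photons, which add to the rate. We keep only $k<K=M/10$, so that corrections to factorization are suppressed by $K^2/M^2$.

Since $\epsilon^2\le Q^2/4$, the $k^2$ integral is at least

$$
\ln\frac{K^2}{\epsilon^2}-1\ \ge\ L-\ln\frac{Q^2}{{\rm GeV}^2},\qquad L\equiv\ln\frac{4K^2}{{\rm GeV}^2}-1 .
$$

The logarithm agrees with that of Ref. [7]. Jensen's inequality gives $\langle\ln Q^2\rangle\le\ln\bar Q^2$. Combining this with Eq. (13), the electron density $\ell(x)$ satisfies

$$
x\ell(x)\ge2.65\,\frac{\alpha^2}{2\pi^2}\,L\,I(x)=7.15\times10^{-6}\,L\,I(x),\tag{15}
$$

where

$$
\begin{aligned}
I(x)&=\int_x^1dz\,P(z)\Big(1-\frac xz\Big)^5\\
&=\frac23+\frac{125}{12}x+\frac{50}3x^2-\frac{65}3x^3-\frac{20}3x^4+\frac7{12}x^5+5x(1+2x)^2\ln x .
\end{aligned}\tag{16}
$$

### B. Resonant production

Equation (1) couples $H^{--}$ to two left-handed electrons with $|\mathcal M|^2=4|Y_{ee}|^2M^2$. The cross section for these helicities is $4\pi|Y_{ee}|^2\delta(\hat s-M^2)$.

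Let a fraction $(1+P_e)/2$ of the beam be left-handed. Electrons in the proton are unpolarized, so

$$
\sigma(e^-p\to H^{--}e^+p)=\pi(1+P_e)\frac{|Y_{ee}|^2}{M^2}\,x\ell(x),\qquad x=\frac{M^2}{s}.\tag{17}
$$

Production through $Y_{e\tau}$ adds to this and is omitted. At the coupling (9), the factor $|Y_{ee}|^2/M^2$ does not depend on $M$. The rate falls with mass only through the electron density, which is why the reach is high.

### C. Pair production

The photon-fusion cross section is [8]

$$
\hat\sigma=\frac{8\pi\alpha^2}{M^2}(1-\beta^2)\,\beta\,g(\beta),\qquad g(\beta)=2-\beta^2-\frac{1-\beta^4}{\beta}\,{\rm artanh}\,\beta ,\tag{18}
$$

with $\beta^2=1-4M^2/\hat s$ and $8\pi\alpha^2/M^2=521~{\rm fb}/\hat M^2$. It follows that $\hat\sigma\,d\ln\hat s=(8\pi\alpha^2/M^2)\,2\beta^2g\,d\beta$.

**The $ep$ mode.** We first bound the yield from above, including inelastic photons. The spectrum $f_{\gamma/e}$ used in Ref. [2] obeys

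$$
yf_{\gamma/e}(y)\le u(y)\equiv\frac{\alpha}{2\pi}\left[1+(1-y)^2\right]\ln\left[1+\frac{\theta_c^2E_e^2(1-y)^2}{m_e^2y^2}\right],
$$

with $\theta_c=32$ mrad. The function $u$ is decreasing.

A photon from the proton with fraction $\xi$ needs $y>y_0=4M^2/(\xi s)$. Its cross section on the electron, divided by $\xi$, is therefore at most

$$
\frac{8\pi\alpha^2}{M^2}\,\frac{s}{4M^2}\;y_0\,u(y_0)\int_0^{\sqrt{1-y_0}}2\beta^2g\,d\beta .\tag{19}
$$

The factor depending on $y_0$ has a maximum of $2.9\times10^{-3}$, near $y_0=0.3$. Integration over the photon density then gives $\sigma\le38\,p_\gamma~{\rm fb}/\hat M^4$, where $p_\gamma$ is the photon's share of the proton momentum.

This share is 0.43% at a scale $\mu=100$ GeV [21]. It grows as $dp_\gamma/d\ln\mu^2\simeq(2\alpha/3\pi)\sum_qe_q^2\langle x\rangle_q\lesssim2.5\times10^{-4}$, and so stays below 0.7% up to 10 TeV. With ${\rm BR}(\mu\mu)=0.362$ at Point N and $300~{\rm fb}^{-1}$, the four-muon yield before any cuts obeys

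$$
N_{4\mu}\lesssim10.4/\hat M^4 .\tag{20}
$$

This is less than one event at 1.82 TeV, and less than three above 1.37 TeV. The bound does not cover the wide-angle and $W/Z$ contributions also included in Ref. [2]. It does indicate that the ratio $S/\sqrt B$ used there is unreliable at the highest masses. We nevertheless compare with those projections at face value.

**The $\gamma p$ mode.** A linac–ring collider can convert its electron beam into photons by Compton backscattering [22]. We take the standard laser parameter 4.8 and an 80% polarized electron beam, with the laser helicity that hardens the spectrum. The normalized spectrum is [23]

$$
f_C(y)=\frac1{1.716}\left[\frac1{1-y}+1-y-4t(1-t)+3.84\,t(2t-1)(2-y)\right],\tag{21}
$$

where $t=y/[4.8(1-y)]$ and $y\le y_{\max}=0.828$. Elementary integration gives:

- a weight 0.3921 and $\langle1/y\rangle=1.2871$ for $y>0.7$;
- a weight 0.1807 and $\langle1/y\rangle=1.6444$ for $0.5<y<0.7$.

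By Eqs. (13) and (18), the number of pairs produced with an intact proton at luminosity $\mathcal L$ satisfies

$$
\begin{gathered}
N\ge\mathcal L\,\frac{8\pi\alpha^2}{M^2}\,\frac{2.65\,\alpha}{\pi}\int dy\,f_C(y)\,G\Big(\frac{4M^2}{ys}\Big),\\
G(x)=\int_0^{\sqrt{1-x}}2\beta^2g(\beta)\Big(1-\frac x{1-\beta^2}\Big)^5d\beta .
\end{gathered}\tag{22}
$$

Quadrature in steps of $0.1$ in $\beta$ gives $G=0.100$, $0.0586$, $0.0347$, $0.0204$ and $0.0119$ at $x=0.10$, $0.15$, $0.20$, $0.25$ and $0.30$. On this range $G(x)\ge0.285\,e^{-10.6x}$.

The function $G$ is convex, because it is a positive superposition of the convex functions $\max(0,1-cx)^5$. Jensen's inequality thus lets us replace $1/y$ by its mean in each of the two intervals. Dropping $y<0.5$, we find for $300~{\rm fb}^{-1}$ and $1.4\le\hat M\le2.1$

$$
N\ge\frac{107.5\,e^{-0.5458\hat M^2}+49.5\,e^{-0.6973\hat M^2}}{\hat M^2}.\tag{23}
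$$

### D. Decay

For $M\gg M_W$ and $v=246$ GeV, the widths are [24]

$$
\Gamma_{\alpha\beta}=\frac{(2-\delta_{\alpha\beta})|Y_{\alpha\beta}|^2M}{8\pi},\qquad
\frac{\Gamma_{WW}}{\sum_{\alpha\le\beta}\Gamma_{\alpha\beta}}=\frac{4v_\Delta^4M^2}{v^4\,{\rm Tr}\,\mathcal N}.\tag{24}
$$

The diboson mode is negligible at both points. Let $b_\ell$ be the total branching ratio into $ee$, $e\mu$ and $\mu\mu$.

At Point N, $b_\ell=0.378$ [2]. At Point I, Eq. (6) gives ${\rm BR}(ee)=0.462$ and ${\rm BR}(\mu\mu)=0.105$, so $b_\ell=0.567$. The total width there is $\Gamma/M=1.03\times10^{-4}\hat M^2$.

## V. Discovery potential at future $ep$ and $\gamma p$ colliders

We require an intact proton, assumed to be identified without loss, and a same-sign pair of electrons or muons. As in Ref. [2], leptons must have $p_T>20$ GeV and separation $\Delta R>0.4$, and opposite-sign pairs near the $Z$ mass are vetoed. We add the cuts

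$$
|M_{\ell\ell}/M-1|<1\%,\qquad|\cos\theta^*|<c_0 ,\tag{25}
$$

where $\theta^*$ is the Collins–Soper angle [25]. A scalar decay passes the angular cut with probability $c_0$.

The energy resolution of Ref. [2], $5\%/\sqrt{E/{\rm GeV}}\oplus0.55\%$, gives a mass resolution of 0.40%. Folding it with the Breit–Wigner shape, the window retains a fraction $0.988-40\,\Gamma/M$, to first order in the width. This exceeds 0.9 in all cases below, and we use a flat efficiency of 0.9.

**Statistics.** Five, six and seven events have a background probability below $2.87\times10^{-7}$ when $B\le0.13$, $0.25$ and $0.41$, respectively. The median count reaches these values when $S+B\ge4.67$, $5.67$ and $6.67$. This defines our local $5\sigma$ criterion. For $B<\ln2$ the median background outcome is zero events, which excludes $S\ge3.0$ at 95% C.L.

**Background.** The irreducible background is same-sign lepton scattering through $\gamma$ and $Z$ exchange. For identical leptons with $|\hat t|,|\hat u|\gg M_Z^2$,

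$$
|\mathcal M_{LL,RR}|^2=4e^4C_{LL,RR}^2\Big(\frac{\hat s}{\hat t}+\frac{\hat s}{\hat u}\Big)^2,\qquad
|\mathcal M_{LR}|^2=4e^4C_{LR}^2\Big(\frac{\hat u^2}{\hat t^2}+\frac{\hat t^2}{\hat u^2}\Big),
$$

where $C_{LL}=1/(4s_W^2c_W^2)$, $C_{RR}=1/c_W^2$ and $C_{LR}=1/(2c_W^2)$. Integration over $0<\cos\theta^*<c_0$, with one lepton unpolarized, gives

$$
\hat\sigma_B=\frac{\pi\alpha^2}{\hat s}\Big\{8\big[(1+P_e)C_{LL}^2+(1-P_e)C_{RR}^2\big]J_1+C_{LR}^2J_2\Big\},\tag{26}
$$

$$
J_1=\frac{c_0}{2(1-c_0^2)}+\frac12{\rm artanh}\,c_0,\qquad J_2=2c_0+\frac{8c_0}{1-c_0^2}-8\,{\rm artanh}\,c_0 .
$$

In Eq. (26) we use $\alpha=1/125$ and $s_W^2=0.231$, so $\pi\alpha^2/M^2=78.3~{\rm fb}/\hat M^2$. The mass window has width $0.04$ in $\ln\hat s$. Interference with the resonance is odd in $\hat s-M^2$ and cancels across it.

We have not calculated backgrounds from leptonic $W$, $Z$ and $\tau$ decays, or from misidentification. For each channel we state the total background for which the conclusions hold.

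### A. Resonant production

We take $c_0=0.8$ and require the pair to have $p_T<K$. Its rapidity is $\ln(M/2E_e)$, and the leptons lie within ${\rm artanh}\,0.8=1.10$ of this value. They therefore satisfy the cut $|\eta|<2.5$ of Ref. [2] up to $M=4.06$ TeV.

For $P_e=0.8$, the braces in Eq. (26) equal 56.3. At Point I with $300~{\rm fb}^{-1}$,

$$
\begin{aligned}
S&=\mathcal L\,\sigma\,b_\ell\times0.8\times0.9=3.236\times10^5\,x\ell(x),\\
B&=0.04\,\mathcal L\,\hat\sigma_B\,x\ell(x)=5.29\times10^4\,x\ell(x)/\hat M^2 .
\end{aligned}\tag{27}
$$

Both yields contain the same density. Inserting the lower bound (15) is thus equivalent to discarding part of the luminosity.

**Table III.** Resonant production at Point I, for $P_e=0.8$ and $300~{\rm fb}^{-1}$.

| $M$ (TeV) | $I(x)$ | $L$ | $10^5\,x\ell$ | $S$ | $B$ |
|---|---|---|---|---|---|
| 2.0 | 0.3577 | 10.98 | 2.81 | 9.1 | 0.37 |
| 2.5 | 0.2808 | 11.43 | 2.29 | 7.4 | 0.19 |
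| 3.0 | 0.2142 | 11.79 | 1.81 | 5.8 | 0.11 |
| 3.4 | 0.1685 | 12.04 | 1.45 | 4.7 | 0.066 |
| 4.0 | 0.1125 | 12.37 | 0.99 | 3.2 | 0.033 |

The first four rows meet the discovery criterion. **The reach is 3.4 TeV at $5\sigma$ and 4.0 TeV at 95% C.L.** Both values are more than twice those of Ref. [2].

Discovery at 3.4 TeV holds for a total background up to 0.13 events, about twice the calculated value. Exclusion at 4.0 TeV holds up to 0.69 events, about twenty times the calculated value. Without polarization $S$ is smaller by a factor 1.8, and the exclusion reach is 3.1 TeV.

The signal scales as $(v_\Delta M)^{-2}$. The exclusion reach is 2.5 TeV at $v_\Delta\hat M=1.5$ eV and falls to 2 TeV near 1.7 eV. In the minimal model the gain is therefore confined to a narrow region, which forthcoming muon experiments can test.

Equations (15) and (17) also apply when $Y_{ee}$ is not tied to neutrino data, as in Ref. [6]. For ${\rm BR}(ee)=1$, polarized ILC⊗FCC discovers a 4 TeV boson if $|Y_{ee}|\ge0.13$.

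The same method improves the sensitivity of FCC-ep. We take the settings of Ref. [6]: $s=12~{\rm TeV}^2$, $500~{\rm fb}^{-1}$, $P_e=0$ and $|\eta|<4.5$. At $M=2$ TeV, Eq. (15) gives $x\ell\ge1.74\times10^{-6}$. For $|Y_{ee}|=0.2$ and ${\rm BR}(ee)=1$ we find $S=7.7$ and $B=0.04$, which exceeds $5\sigma$. The detector-level study of Ref. [6] reaches $3\sigma$ at this mass. Its benchmark couplings lie at the LEP limit, which is $|Y_{ee}|\simeq0.7$ at 2 TeV.

### B. Pair production

Here we ask for only one reconstructed same-sign pair, so the second boson may decay to $\tau$ leptons. We take $c_0=0.9$ and the FCC-ep coverage $|\eta|<4.5$ [6]. We assume that the efficiency 0.9 also covers the small losses from the rapidity and isolation cuts.

Each boson is tagged with probability $p=0.81\,b_\ell$. At Point N this gives

$$
S=(2p-p^2)N=0.519\,N ,\tag{28}
$$

compared with a four-muon branching fraction of 0.131. We also require the proton to lose a fraction $\xi>\xi_0=4M^2/(y_{\max}s)$ of its momentum. Every signal event does so.

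In the background, both photons split into lepton pairs and two leptons of equal charge scatter. Let $\tau=M^2/(\xi ys)$. At leading logarithm the splittings enter through

$$
\tau\int_\tau^1\frac{dz}{z}P(z)P(\tau/z)=\tau\left[-(1+2\tau)^2\ln\tau-2(1-\tau)(1+3\tau)\right]<0.14 .
$$

The collinear logarithms, summed over $e$ and $\mu$, are about $30+20$ for the backscattered photon. They are at most about $20+20$ for the virtual photon.

Unlike flavors scatter less than identical ones, since they lack the constructive exchange interference. Equation (26) with $P_e=1$, where the braces equal 110.2, therefore bounds every flavor and helicity combination. Including both signs of the charge,

$$
B\le2\mathcal L\,(0.04)\,\hat\sigma_B\Big(\frac{\alpha}{2\pi}\Big)^2(50)(40)(0.14)\,\frac\alpha\pi\,\Phi=\frac{0.182\,\Phi}{\hat M^2},\qquad\Phi=\int_{\xi_0}^1\frac{d\xi}{\xi}\,\varphi(\xi).\tag{29}
$$

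**Table IV.** Pair production in the $\gamma p$ mode at Point N, for $300~{\rm fb}^{-1}$.

| $M$ (TeV) | $N$ | $S$ | $\Phi$ | Bound on $B$ |
|---|---|---|---|---|
| 1.6 | 13.6 | 7.1 | 1.01 | 0.072 |
| 1.7 | 10.0 | 5.2 | 0.83 | 0.053 |
| 1.8 | 7.3 | 3.8 | 0.68 | 0.039 |
| 1.9 | 5.3 | 2.7 | 0.56 | 0.029 |

Equations (23) and (28) give $S=4.7$ at 1.73 TeV and $S=3.0$ at 1.87 TeV. **The reach is 1.73 TeV at $5\sigma$ and 1.87 TeV at 95% C.L.**, throughout the range of $v_\Delta$ at Point N.

The discovery value holds for a total background up to 0.13 events, and the exclusion value up to 0.69 events. At 1.63 TeV, where $S=6.4$, discovery survives up to $B=0.41$, six times the calculated bound.

The numerical gain over Ref. [2] is small in this channel, but the reach now rests on three to five selected events. By Eq. (20), photon fusion in the $ep$ mode cannot supply three four-muon events above 1.37 TeV.

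Other neutrino parameters enter only through $b_\ell$. The exclusion reach is 1.66 TeV for $b_\ell=0.18$, the smallest value found for $m_1=0$ in Ref. [18], and 1.96 TeV for $b_\ell=0.57$.

## VI. Summary

We have derived lower bounds on doubly charged Higgs production with an intact proton and compared them with the background from same-sign lepton scattering. At polarized ILC⊗FCC with $300~{\rm fb}^{-1}$, resonant production raises the $5\sigma$ reach from 1.63 to 3.4 TeV and the exclusion reach from 1.82 to 4.0 TeV. For small Yukawa couplings, the $\gamma p$ mode gives 1.73 and 1.87 TeV. Events in which the proton breaks up would add to both signals.

These results have four limitations.

1. In the minimal model, the factor-of-two gain requires the inverted ordering, a small $m_{e\mu}$ and $v_\Delta$ near its lower limit. That value of $v_\Delta$ is below the range considered in Ref. [2].
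2. The calculation is at leading order, with dipole form factors, ideal proton identification and the lepton resolution of Ref. [2]. The reach is conditional on the uncalculated backgrounds staying within the stated tolerances.
3. We adopt $300~{\rm fb}^{-1}$ in both modes for comparison with Ref. [2]. This is far above one year of running at the nominal luminosity. Comparable $ep$ and $\gamma p$ luminosities are expected in Ref. [22], but lower $\gamma p$ estimates exist [26].
4. We have not improved the reach in the $W^\pm W^\pm$ mode. Our comparison also concerns $ep$ facilities only, and a 100 TeV $pp$ collider can reach higher masses [27].
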